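\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\weakex}{{\sc NTU-PMG-WC-Exist}}
\newcommand{\strongex}{{\sc NTU-PMG-SC-Exist}}
\newcommand{\avoid}{{\sc Cover Avoidance}}
\newcommand{\Sig}{\Sigma_2^p}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Sharp Size Thresholds for the Core of the\\ NTU Partitioned Matching Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-transferable utility (NTU) partitioned matching game models kidney exchange between countries or hospitals. Each player controls some vertices of a graph and wants as many of them as possible to be matched. Cs\'aji, Kir\'aly and M\'esz\'aros-Karkus proved that for players with at most two vertices, the weak core is nonempty and the existence of a strong core matching is decidable in polynomial time. They also showed that the weak core can be empty for players with seven vertices.

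We settle both existence problems for every bound on the size of the players. With at most three vertices per player, the weak core is always nonempty, and an ascending auction finds a member of it in cubic time. With four vertices it can be empty, and deciding existence is $\Sig$-complete. For the strong core, we reduce the running time for two vertices per player from $O(n^{5.5+\varepsilon})$ to $O(n^3)$, and we prove $\Sig$-completeness for three vertices, even in bipartite graphs. Both problems are also fixed-parameter tractable in the number of players.
\end{abstract}

\section{Introduction}

An instance of the \emph{NTU Partitioned Matching Game} consists of a graph $G=(V,E)$ on $n$ vertices and a partition of $V$ into sets $V_1,\dots,V_m$, one for each player. A player values a matching by the number of its own vertices that are covered. A matching is in the \emph{weak core} if no group of players can make all of its members better off using only their own vertices. It is in the \emph{strong core} if no group can make one member better off without harming another. We ask how large the players may be before such matchings cease to exist, or become hard to find.

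\subsection{Motivation: kidney exchange with small participants}

In a kidney exchange program, the vertices are patient--donor pairs and the edges are the feasible two-way swaps. The players are the countries or hospitals that contribute the pairs. A core matching gives no group of them a reason to set up a separate program. A hospital may have only a few pairs in a given round, so it is natural to bound the \emph{size} $|V_i|$ of the players.

Cs\'aji, Kir\'aly and M\'esz\'aros-Karkus~\cite{CKM} gave positive results for size two, which they call the game \emph{with couples}, and hardness results for larger sizes. Their work leaves two gaps. For sizes three to six, it does not say whether the weak core can be empty. For larger sizes, the existence problems lie in $\Sig$, but only NP-hardness or coNP-hardness is shown.

\subsection{Our results}

We close both gaps; Table~\ref{tab} gives an overview.
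\begin{itemize}
\item Our main result is that the weak core is nonempty whenever the players have size at most three, and that a member of it can be found in $O(n^3)$ time (Theorem~\ref{thm:three}). This holds although testing whether a \emph{given} matching is in the weak core is coNP-complete for this size~\cite{CKM}.
\item The bound three is optimal. For size four the weak core can be empty (Example~\ref{ex}), and deciding whether it is nonempty is $\Sig$-complete (Theorem~\ref{thm:weakhard}).
\item For couples, we find a minimum-cost strong core matching, or show that none exists, in $O(n^3)$ time (Theorem~\ref{thm:couples}). This algorithm relies on the characterization of the strong core in~\cite{CKM}. From size three on, the existence problem is $\Sig$-complete, even in bipartite graphs (Theorem~\ref{thm:stronghard}).
\item For players of any size, both existence problems can be solved in $g(m)\,n^3$ time for a computable function $g$ (Theorem~\ref{thm:fpt}). The bound in~\cite{CKM} is $O(n^{m+2.5})$.
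\end{itemize}

\begin{table}[h]
\centering\small
\begin{tabular}{c|ll|ll}
 & \multicolumn{2}{c|}{weak core} & \multicolumn{2}{c}{strong core}\\
size bound & \cite{CKM} & this paper & \cite{CKM} & this paper\\ \hline
$2$ & nonempty, $O(n^{3.5})$ & nonempty, $O(n^3)$ & $O(n^{5.5+\varepsilon})$ & $O(n^3)$\\
$3$ & open & nonempty, $O(n^3)$ & coNP-hard & $\Sig$-complete\\
$4,5,6$ & open & $\Sig$-complete & coNP-hard & $\Sig$-complete\\
$\ge 7$ & NP-hard & $\Sig$-complete & coNP-hard & $\Sig$-complete
\end{tabular}
\caption{Existence of core matchings. The running times include finding one.}\label{tab}
\end{table}

\paragraph{Structure of the paper.}
After related work and preliminaries, Section~\ref{sec:small} gives the algorithms for small players. Section~\ref{sec:few} treats a small number of players, and Section~\ref{sec:hard} contains the hardness results.

\subsection{Related work}

\paragraph{Partitioned matching games.}
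The transferable utility version of the game is due to Bir\'o, Kern, P\'alv\"olgyi and Paulusma~\cite{BKPP}. In the NTU version, Collette~\cite{Col} proved that the weak core is nonempty for two players and gave an empty instance with players of size nine. The instance with size seven in~\cite{CKM} is due to Jank\'o. Cs\'aji and Nguyen~\cite{CN} used Scarf's lemma to bound the number of altruistic donors needed to restore stability. In particular, they showed that the weak core is nonempty in bipartite graphs, extending a result of Echenique, Goel and Lee~\cite{EGL}. Theorem~\ref{thm:three} restricts the players instead of the graph, and its proof uses no fixed-point argument.

\paragraph{Techniques.}
Priority orders were combined with the Gallai--Edmonds decomposition in kidney exchange by Roth, S\"onmez and \"Unver~\cite{RSU}. Raising prices in small steps is the method of Demange, Gale and Sotomayor~\cite{DGS}, and Garg and Kapoor~\cite{GK} applied it to markets in which incomes depend on the prices. Our auction follows this pattern, with bidding rules designed for coalitions that gain from parity. Our reductions borrow three devices from~\cite{CKM}: attaching an instance with empty core to force an edge, linking small players into a chain, and protecting a player by a mirror copy.

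\subsection{Preliminaries}

For a coalition $S\subseteq[m]=\{1,\dots,m\}$, let $V_S=\bigcup_{i\in S}V_i$. Let $u_i(M)$ be the number of vertices of $V_i$ covered by the matching $M$. Player $i$ is \emph{full} in $M$ if $u_i(M)=|V_i|$. A nonempty coalition $S$ \emph{strongly blocks} $M$ if some matching $M'$ of $G[V_S]$ has $u_i(M')>u_i(M)$ for all $i\in S$. It \emph{weakly blocks} $M$ if some such $M'$ has $u_i(M')\ge u_i(M)$ for all $i\in S$, with at least one strict inequality. The weak core consists of the matchings that are not strongly blocked, and the strong core of those that are not weakly blocked.

As in~\cite{CKM}, \weakex-$\ell$ and \strongex-$\ell$ ask whether these cores are nonempty when all players have size at most $\ell$. Both are in $\Sig$, since they ask for a matching $M$ such that no pair $(S,M')$ blocks it.

We use the following standard facts~\cite{LP,Sch}. Let $D(G)$ be the set of vertices missed by some maximum matching, and let $T(G)$ be the set of their neighbors outside $D(G)$. By the \emph{Gallai--Edmonds theorem}, $K-v$ has a perfect matching for every component $K$ of $G[D(G)]$ and every $v\in K$. Moreover, every maximum matching matches $T(G)$ into distinct components, matches all but one vertex of each component inside that component, and matches the vertices outside $D(G)\cup T(G)$ among themselves. Given a matching, one search of Edmonds' algorithm takes $O(n^2)$ time, and either augments the matching or proves it maximum and returns $D(G)$. Augmenting never uncovers a vertex. Minimum-cost perfect matchings and maximum-weight matchings can be found in $O(n^3)$ time.

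The next lemma is the reduction of \cite[Lemma~1]{CKM}, combined with the last fact.

\begin{lemma}\label{lem:bounds}
Given a partition $U_1,\dots,U_l$ of $V$, integers $0\le q_k\le|U_k|$ and edge costs, we can find in $O(n^3)$ time a minimum-cost matching that covers at least $q_k$ vertices of each $U_k$, if one exists.
\end{lemma}
\begin{proof}
For each $k$, add $|U_k|-q_k$ new vertices joined to all of $U_k$. Add one more new vertex if the total is odd, and join the new vertices to each other. New edges have cost zero. The required matchings are exactly the restrictions to $E$ of the perfect matchings of this graph.
\end{proof}

\section{Players of small size}\label{sec:small}

\subsection{Weak core}

This subsection proves our main theorem.

\begin{theorem}\label{thm:three}
If every player has at most three vertices, then the weak core is nonempty, and a maximum matching in it can be found in $O(n^3)$ time.
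\end{theorem}

We first solve an auxiliary market by an auction, and then reduce the game to this market.

\paragraph{Star markets.}
A \emph{star market} consists of a forest whose components are stars with at least one edge, and a finite set $O$ of \emph{objects}. The edges of the forest are the \emph{players}, and every object is owned by one player. Each node $x$ has a set $O_x\subseteq O$ of \emph{acceptable} objects. An \emph{assignment} gives distinct acceptable objects to some of the nodes, which are then \emph{served}.

An \emph{outcome} is an assignment in which, in addition, every unserved node is \emph{charged} to an incident player. Let $d_i\in\{0,1,2\}$ be the number of nodes charged to player $i$. A \emph{deviation} from the outcome is a nonempty set $S$ of players, together with a new assignment of objects owned by $S$, such that every $i\in S$ has fewer than $d_i$ bad ends. Here an end of $i$ is \emph{bad} if the new assignment does not serve it and no other player of $S$ is incident to it. Thus two deviating players at the same node need no object there.

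\begin{lemma}[Auction Lemma]\label{lem:auction}
Every star market has an outcome with no deviation. It can be found in $O(N^3)$ time, where $N$ is the total number of nodes and objects.
\end{lemma}

\paragraph{The auction.}
Fix a \emph{center} in each star, and call the other nodes \emph{leaves}. The leaves correspond bijectively to the players. Every object $o$ has an integer price $p_o$. Initially all prices are zero and no node is served. For a node $x$ we define three quantities.
\begin{itemize}
\item The \emph{cost} is $c_x=\min\{p_o: o\in O_x\}$, with $c_x=\infty$ if $O_x=\emptyset$.
\item The \emph{income} $b_x$ of a leaf is the total price of the objects owned by its player. A center has income zero.
\item The \emph{surplus} is $s_x=b_x-c_x$.
\end{itemize}
A \emph{bid} by an unserved node $y$ has two steps. First, $y$ takes a cheapest acceptable object $o$ and records the \emph{payment} $\pi_y=p_o=c_y$. Second, the previous holder of $o$, if any, becomes unserved, and $p_o$ increases by one. Costs and incomes never decrease, so $\pi_x\le c_x$ always holds for a served node $x$.

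Consider a star with node set $X$, and let $U\subseteq X$ be its served nodes. For $Z\subseteq X$ we write $b(Z)=\sum_{x\in Z}b_x$, and similarly for $c$, $s$ and $\pi$. If $\emptyset\ne U\ne X$, the \emph{spare node} $j$ is the center if the center is served, and otherwise a node of $U$ with minimum surplus. Put $Y=(X\setminus U)\cup\{j\}$, and note that $Y$ contains the center. The auction applies the following rules as long as one of them applies to some star.
\begin{enumerate}[(R1)]
\item If $U=\emptyset$ and $\min_{x\in X}c_x\le b(X)$, then a node of $X$ with minimum cost bids.
\item If $\emptyset\ne U\ne X$ and two distinct nodes of $Y$ have nonnegative total surplus, then a node of $X\setminus U$ with maximum surplus bids.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:auction}]
A served node $u$ is \emph{in debt} if $\pi_u>b_u$, and its \emph{debt} is then $\pi_u-b_u$.

\begin{claim}\label{cl:inv}
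At all times, including between the two steps of a bid, every star satisfies:
\begin{enumerate}[(a)]
\item $\pi(U)\le b(X)$;
\item at most one node $u\in U$ is in debt, and its debt is at most $\max\{b_v,c_v\}$ for every $v\in X\setminus\{u\}$.
\end{enumerate}
\end{claim}
\begin{proof}
Both properties hold initially, and both survive when a price rises or a node becomes unserved. So we only have to check the first step of a bid, by a node $y$. Below, $U$ is the served set before the bid.

Under (R1), we have $\pi_y=c_y\le b(X)$, and any debt of $y$ is at most $c_y\le c_v$ for all $v\in X$.

Under (R2), at least one of the two nodes in the rule is unserved. By the choice of $y$, there is therefore a node $x\in Y\setminus\{y\}$ with
\begin{equation}\label{eq:trigger}
s_x+s_y\ge 0 .
\end{equation}

Suppose first that $s_y<0$. Then $s_x>0$, so $x$ is neither unserved nor the center. Hence $x=j$ has minimum surplus in $U$, and $s_v\ge -s_y>0$ for all $v\in U$. In particular, no node of $U$ is in debt. We also get $s(U\cup\{y\})\ge0$, so $\pi(U)+c_y\le c(U\cup\{y\})\le b(X)$, which is (a). The debt of $y$ is $-s_y$. It is at most $s_v\le b_v$ for $v\in U$, and at most $-s_v\le c_v$ for $v\in X\setminus U$. This is (b).

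Suppose now that $s_y\ge0$. Then $y$ is not in debt, so (b) is preserved. Let $\sigma$ be the existing debt, with $\sigma=0$ if there is none. Since $\pi(U)\le b(U)+\sigma$, property (a) follows once we show that
\begin{equation}\label{eq:budget}
\sigma+c_y\le b(X\setminus U).
\end{equation}
This is clear if $\sigma=0$, so let $u$ be the node in debt.

If $x\notin U$, then (b) gives $\sigma\le b_x$ or $\sigma\le c_x$. In the first case we use $c_y\le b_y$, and in the second we use~\eqref{eq:trigger}. Either way, $\sigma+c_y\le b_x+b_y$.

If $x=j$, we show that $\sigma\le -s_j$. When $j$ has minimum surplus in $U$, we have $\sigma\le -s_u\le -s_j$. When $j$ is the center, we have $b_j=0$ and $-s_j=c_j$. Then $\sigma\le c_j$ follows from (b) if $u\ne j$, and from $\pi_j\le c_j$ if $u=j$. Now~\eqref{eq:trigger} gives $\sigma\le s_y$, that is, $\sigma+c_y\le b_y$. This proves~\eqref{eq:budget}.
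\end{proof}

\begin{claim}\label{cl:price}
No price exceeds $|O|+1$.
\end{claim}
\begin{proof}
Consider the moment just before a bid for an object $o$. Every object $o'$ with positive price is held by a node whose payment is $p_{o'}-1$. So the payments sum to at least $P-|O|$, where $P$ is the sum of all prices. The incomes sum to $P$. Summing Claim~\ref{cl:inv}(a) over all stars after the first step of the bid gives $P-|O|+p_o\le P$. Hence $p_o\le|O|$ before the increase.
\end{proof}

The auction thus stops after $O(N^2)$ bids. For each node, we store its cheapest acceptable objects in a list, which we rebuild in $O(N)$ time when it becomes empty. Each rebuild raises the cost of the node, so there are $O(N)$ rebuilds per node. Apart from this, updating the lists and testing the rules takes $O(N)$ time per bid. The total time is $O(N^3)$.

We turn the final assignment into an outcome. An unserved leaf is charged to its player. An unserved center is charged to the player of the spare node if $U\ne\emptyset$, and to an arbitrary player of the star if $U=\emptyset$.

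\begin{claim}
This outcome has no deviation.
\end{claim}
\begin{proof}
Suppose that $S$ deviates. Then $d_i\ge1$ for all $i\in S$. Consider a star with node set $X$ that contains players of $S$, and let $L\subseteq X$ be the set of their leaves. Clearly $U\ne X$. We show that, at the final prices, the objects given to $X$ in the deviation cost more than $b(L)$.

Let $U=\emptyset$. Then the deviation serves some node of $X$. Indeed, a player of $S$ with $d_i=1$ needs its leaf to be served, and the player with $d_i=2$ needs one of its ends to be served if it is the only player of $S$ in this star. As (R1) does not apply, each node of $X$ has cost greater than $b(X)\ge b(L)$.

Let $U\ne\emptyset$. Then $d_i=1$ for the players with leaves in $Y$, and $d_i=0$ for the other players of the star. So $L\subseteq Y$, and the deviating players of this star have no bad ends. Let $L'=L$ if $|L|\ge2$, and let $L'$ be $L$ together with the center if $|L|=1$. The deviation serves all of $L'$, and $L'$ is a subset of $Y$ with at least two nodes. As (R2) does not apply, any two nodes of $L'$ have negative total surplus. Hence $s(L')<0$, that is, $c(L')>b(L)$.

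Summing over the stars, the objects used in the deviation cost more than all the objects owned by $S$. This is a contradiction.
\end{proof}
This completes the proof of the Auction Lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Write $D=D(G)$ and $T=T(G)$. By a \emph{component} we mean a component of $G[D]$; each has odd size. We will either \emph{mark} one vertex of a component or assign a vertex of $T$ to it, and only marked vertices will be left uncovered.

If a player has at least two vertices in one component, we call two of them \emph{twins}. The other vertices of $D$ are \emph{singles}. Each component contains an odd number of singles, and they belong to distinct players. Call a player a \emph{supplier} if it has a vertex in $T$. The size bound has two consequences: a player with twins has at most one single, and a supplier has at most two singles.

\smallskip\noindent\textbf{Open components.}
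A component is \emph{open} if it contains a single of a non-supplier, and \emph{closed} otherwise. In each open component, among the singles of non-suppliers, we mark the one whose player has the largest index.

\smallskip\noindent\textbf{Closed components.}
We build a multigraph $H$ with a node for each closed component. A supplier with two singles in closed components becomes an edge joining these two components. A supplier with exactly one such single becomes an edge joining that component to a new \emph{auxiliary} node. The graph $H$ has no loops and no isolated nodes. Let $F$ be an inclusionwise minimal set of edges covering all nodes of $H$. By minimality, every edge of $F$ has an end of degree one in $F$, so $F$ is a forest of stars.

We make $F$ into a star market. Each player in $F$ owns its vertices in $T$ as objects, and such an object is acceptable to the closed components adjacent to it. Each auxiliary node gets one further object, which is acceptable only to that node and is owned by its incident player. Take the outcome given by Lemma~\ref{lem:auction}, with charges $d_i$. If a closed component is charged to player $i$, we mark the single of $i$ in it.

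\smallskip\noindent\textbf{The matching.}
If a component $K$ is served, we match its object to a neighbor $v\in K$. Otherwise, we let $v$ be the marked vertex of $K$. In both cases we add a perfect matching of $K-v$. We then augment the resulting matching to a maximum matching $M$. It covers all unmarked vertices of $D$ and, being maximum, all vertices outside $D$. The construction takes $O(n^3)$ time.

Let $\mu_i$ be the number of marked vertices of player $i$. Only singles are marked. We have $\mu_i\le d_i$ for $i\in F$, and $\mu_i=0$ for the suppliers outside $F$.

Suppose that $S$ strongly blocks $M$ with a matching $M'$. Then
\begin{equation}\label{eq:miss}
M'\text{ misses fewer than $\mu_i$ vertices of $V_i$, for every } i\in S.
\end{equation}
A player with twins has $\mu_i\le1$, so $M'$ covers all twins in $V_S$. This gives the following parity property.
\begin{itemize}
\item[$(*)$] If a component $K$ contains exactly one single of $V_S$, and $M'$ covers this single, then $M'$ matches some vertex of $K$ to a vertex of $T\cap V_S$.
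\end{itemize}
Indeed, $K\cap V_S$ then has odd size and is covered by $M'$, and all neighbors of $K$ outside $K$ lie in $T$.

Assume first that $S$ contains no supplier, and let $i$ be its smallest member. By~\eqref{eq:miss}, $M'$ covers a marked vertex $v\in V_i$, which lies in an open component $K$. By the marking rule, the other singles of $K$ belong to suppliers or to players of smaller index. So $v$ is the only single of $V_S$ in $K$. Now $(*)$ gives a vertex in $T\cap V_S$, a contradiction.

Hence the set $S'$ of suppliers in $S$ is nonempty, and $S'\subseteq F$ by~\eqref{eq:miss}. We construct a deviation for $S'$. Each auxiliary node incident to $S'$ receives its own object. Next, let $K$ be a closed component incident to exactly one player of $S'$. All singles of $K$ belong to suppliers, so $K$ contains exactly one single of $V_S$. If $M'$ covers this single, we give $K$ the vertex provided by $(*)$. These objects are distinct, acceptable and owned by $S'$. Every bad end of a player $i\in S'$ is now a closed component in which $M'$ misses the single of $i$. By~\eqref{eq:miss}, player $i$ has fewer than $\mu_i\le d_i$ bad ends. This contradicts Lemma~\ref{lem:auction}, so $M$ is in the weak core.
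\end{proof}

\subsection{Strong core}

We turn to couples. By adding isolated vertices, we may assume that each player has exactly two vertices. We first recall the characterization of the strong core from~\cite{CKM}.

\paragraph{Alternating paths.}
Join the two vertices of each player $A$ by a new \emph{player edge} $e_A$, and let $M_0$ be the set of these edges. \emph{Alternating} paths and cycles alternate between $M_0$ and $E$; two parallel edges may form such a cycle. For distinct players $A,B,C$, an \emph{$A$--$B$--$C$ path} is an alternating path that contains $e_B$ and has end edges $e_A$ and $e_C$. An \emph{$(A,B;C)$-$\delta$-path} consists of two parts that share a single vertex $v$. One is an odd cycle through $e_A$ and $e_B$ that alternates except at $v$. The other is an alternating path that starts at $v$ with a player edge and ends with $e_C$.

\paragraph{The sets $\cK$, $\cK_0$, $\cL$, $\cL^*$ and the graph $G^*$.}
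\begin{itemize}
\item $\cK$ consists of the players whose edge is on no alternating cycle. The set $\cK_0$ consists of those members of $\cK$ from which no alternating path leads to another member of $\cK$.
\item $\cL$ consists of the players $B\in\cK$ with the following property: whenever $A,C\in\cK$ and an $A$--$B$--$C$ path exists, there is an $(A,B;C)$-$\delta$-path or a $(C,B;A)$-$\delta$-path.
\item Players $A,B\in\cL$ form a \emph{pair} if an $(A,B;C)$-$\delta$-path exists for some $C\in\cK$.
\item $\cL^*$ consists of the players $A\in\cL$ such that any two players that form pairs with $A$ also form a pair with each other. The graph $G^*$ has vertex set $\cL^*$, and its edges are the pairs.
\end{itemize}

\begin{theorem}[{\cite[Section~2.2]{CKM}}]\label{thm:CKM}
A matching is in the strong core if and only if every player outside $\cL^*$ is full, and the matching misses at most one vertex of $V_Q$ for every component $Q$ of $G^*$ that is not of the form $\{A\}$ with $A\in\cK_0$.
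\end{theorem}

In~\cite{CKM}, these sets are computed by solving a matching problem and a negative cycle problem for each triple of players. We show that one search per player is enough. The first step eliminates the $\delta$-paths. It uses the rerouting argument of the Unwinding Lemma in~\cite{CKM}.

\begin{lemma}\label{lem:delta}
For distinct $A,B,C\in\cK$, an $(A,B;C)$-$\delta$-path exists if and only if there are both an $A$--$B$--$C$ path and a $B$--$A$--$C$ path.
\end{lemma}
\begin{proof}
Given a $\delta$-path, we obtain the two paths by starting at $e_C$ and going around the cycle in the two directions.

Conversely, fix a $B$--$A$--$C$ path. Deleting $e_A$ splits it into two disjoint paths $R_u$, one starting at each $u\in A$. Let $P$ be an $A$--$B$--$C$ path, and let $u\in A$ be its first vertex. The path $R_u$ contains $e_B$ or $e_C$, so it returns to $P$. Let $v$ be the first vertex at which it does so; it enters $v$ by an edge of $E$. Choose $P$ so that its part after $v$ is as short as possible.

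If $v$ is the second vertex of its player edge along $P$, then $P[u,v]\cup R_u[u,v]$ is an alternating cycle through $e_A$, which is impossible. So $v$ is the first vertex of its player edge. If $v$ comes after $e_B$, then $P\cup R_u[u,v]$ is an $(A,B;C)$-$\delta$-path. Otherwise, $e_A$, $R_u[u,v]$ and the part of $P$ after $v$ form an $A$--$B$--$C$ path that starts at the other vertex $u'$ of $A$. Since $R_{u'}$ is disjoint from $R_u$, it first returns to this path strictly after $v$. This contradicts the choice of $P$.
\end{proof}

\begin{lemma}\label{lem:labels}
Given a player $B$, we can decide in $O(n^2)$ time whether $B\in\cK$. If so, we can label some of the other players in the same time so that
\begin{enumerate}[(a)]
\item $A$ is labeled if and only if some alternating path has end edges $e_A$ and $e_B$;
\item an $A$--$B$--$C$ path exists if and only if $A$ and $C$ are both labeled and their labels differ.
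\end{enumerate}
\end{lemma}
\begin{proof}
Let $M_B=M_0\setminus\{e_B\}$ and $G_B=(V,E\cup M_B)$. Then $B\in\cK$ if and only if $M_B$ is a maximum matching of $G_B$. One search decides this and, if so, returns $D=D(G_B)$ and $T=T(G_B)$. Assume that $B\in\cK$. The two vertices of $B$ lie in distinct components $K_1,K_2$ of $G_B[D]$, and $M_B$ matches $T$ bijectively to the other components. Every other player meets at most one component, as its edge is in $M_B$.

We will label exactly the players other than $B$ that meet $D$. This gives (a), because $D$ is the set of vertices reachable from a vertex of $B$ by an $M_B$-alternating path of even length.

An $A$--$B$--$C$ path with end vertices $v\in A$ and $w\in C$ exists if and only if $G_B-v-w$ has a perfect matching. For one direction, exchange the edges along the path. For the other, the symmetric difference of the perfect matching and $M_0$ consists of a $v$--$w$ path and some alternating cycles. It contains $e_B$, which lies on no such cycle. By the Gallai--Edmonds theorem, this perfect matching exists if and only if $v$ and $w$ lie in distinct components $K,K'$, and $T$ can be matched bijectively to the components other than $K$ and $K'$.

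Define a digraph on the components, with an arc from $K$ to $K'$ whenever $K$ is adjacent to the vertex of $T$ that $M_B$ matches into $K'$. Add a root $r$ with arcs to $K_1$ and $K_2$. Directed paths correspond to alternating paths in the bipartite graph between $T$ and the components. Hence every component is reachable from $r$, and the last condition above holds exactly when there are two disjoint directed paths from $\{K_1,K_2\}$ to $\{K,K'\}$.

By Menger's theorem, these paths exist unless some node other than $r$ lies on all paths from $r$ to $K$ and on all paths from $r$ to $K'$. Equivalently, they exist if and only if $K$ and $K'$ descend from different children of $r$ in the dominator tree. This tree can be computed in $O(n^2)$ time~\cite{LT}. We label each player that meets $D$ by the child of $r$ from which its component descends, and (b) follows.
\end{proof}

\begin{theorem}\label{thm:couples}
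\strongex-2 can be solved in $O(n^3)$ time. For any edge costs, a minimum-cost matching in the strong core can be found in the same time, if one exists.
\end{theorem}
\begin{proof}
Applying Lemma~\ref{lem:labels} to every player gives $\cK$ and $\cK_0$ in $O(n^3)$ time. By Lemma~\ref{lem:delta}, the labels then tell us in constant time whether an $A$--$B$--$C$ path or an $(A,B;C)$-$\delta$-path exists, for any $A,B,C\in\cK$. Each of $\cL$, the set of pairs and $\cL^*$ is found by one scan of all triples. Finally, we apply Lemma~\ref{lem:bounds} to the conditions of Theorem~\ref{thm:CKM}.
\end{proof}

\section{Small number of players}\label{sec:few}

Here the players have arbitrary size. Instead of enumerating all utility vectors as in~\cite{CKM}, we describe the unblocked ones by linear inequalities.

\begin{theorem}\label{thm:fpt}
There is a computable function $g$ such that, for $m$ players, a matching in the weak (resp.\ strong) core can be found in $g(m)\,n^3$ time, or shown not to exist.
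\end{theorem}
\begin{proof}
For $R\subseteq S\subseteq[m]$, let $f_S(R)$ be the largest number of vertices of $V_R$ covered by a matching of $G[V_S]$. These $3^m$ values are found by maximum-weight matching computations. Say that $S$ \emph{attains} $x\in\mathbb{Z}_+^m$ if some matching $M$ of $G[V_S]$ has $u_i(M)\ge x_i$ for all $i\in S$. The vertex sets coverable by a matching are the independent sets of a matroid. So, by Rado's theorem on independent transversals~\cite{Sch}, $S$ attains $x$ if and only if $x(R)\le f_S(R)$ for all $R\subseteq S$.

Consequently, $S$ does not strongly block the utility vector $x$ if and only if $x(R)+|R|>f_S(R)$ for some $R\subseteq S$. Since every matching can be augmented to a maximum one, $S$ does not weakly block $x$ if and only if $x(S)\ge f_S(S)$ or $x(R)>f_S(R)$ for some $R\subseteq S$.

Increasing $x$ creates no new blocking coalition. Hence the core is nonempty if and only if $[m]$ attains an unblocked vector. We try all ways of choosing one of the above inequalities for each nonempty $S$. This gives at most $(2^m+1)^{2^m}$ integer programs in $m$ variables, each with $O(2^m)$ constraints and numbers of size $O(n)$. Integer programming is fixed-parameter tractable in the number of variables~\cite{Len}, so each program takes time polynomial in $\log n$, times a function of $m$. Lemma~\ref{lem:bounds} turns a solution into a matching.
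\end{proof}

\section{Hardness results for players of constant size}\label{sec:hard}

Both reductions start from the following problem, which is similar to the quantified three-dimensional matching problem of McLoughlin~\cite{McL}. We are given a finite set $W$, a family $\cF$ of nonempty subsets of $W$ of size at most three, and disjoint two-element subsets of $W$ called \emph{switches}. A \emph{selection} $\tau$ consists of one element from each switch. A \emph{$\tau$-partition} is a partition of $W$ into members of $\cF$ and singletons $\{w\}$ with $w\in\tau$. The problem \avoid\ asks whether some selection $\tau$ admits no $\tau$-partition.

\begin{lemma}\label{lem:avoid}
\avoid\ is $\Sig$-hard, even if we are given an element $w^*$ that lies in no switch and satisfies $\{w^*\}\notin\cF$.
\end{lemma}
\begin{proof}
Given a CNF formula $\psi(x,y)$, it is $\Sig$-complete to decide whether some assignment of the variables $x$ has no satisfying extension to the variables $y$~\cite{Sto,Wra}. We may assume that $\psi$ has a clause and that every variable occurs in it.

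Create an element for each variable $v$, each clause $\gamma$, and each occurrence $(\lambda,\gamma)$ of a literal in a clause. For each $x$-variable $v$, add a switch $\{w_v,w_{\neg v}\}$. For each occurrence, put $\{\gamma,(\lambda,\gamma)\}$ and $\{(\lambda,\gamma)\}$ into $\cF$. For each literal $\lambda$ of a variable $v$, add a set $F_\lambda$ that consists of $v$, all occurrences of $\neg\lambda$, and, if $v$ is an $x$-variable, the element $w_{\neg\lambda}$.

A $\tau$-partition contains exactly one of $F_v$ and $F_{\neg v}$, and so defines an assignment in which $\lambda$ is true if $F_\lambda$ is used. If $\lambda$ is a true literal of an $x$-variable, then $w_\lambda$ can only be covered by a singleton, so $w_\lambda\in\tau$. Each clause element is covered together with an occurrence of a true literal. Thus the assignment satisfies $\psi$ and agrees with $\tau$. Conversely, such an assignment yields a $\tau$-partition: take $F_\lambda$ for the true literals, one true occurrence for each clause, and singletons for the remaining elements.

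It remains to shrink the sets. If $F\in\cF$ has at least four elements, choose $F_1\subset F$ with $|F_1|=2$. Replace $F$ by $F_1\cup\{e\}$, $(F\setminus F_1)\cup\{e'\}$ and $\{e,e'\}$, where $e,e'$ are new elements. A partition uses either the last set or both of the others, so the answer is unchanged. We repeat this until all sets have size at most three. Any clause element can serve as $w^*$.
\end{proof}

\subsection{Weak core}

We first show that Theorem~\ref{thm:three} fails for players of size four.

\begin{example}[Empty weak core]\label{ex}
There are nine players $P_{rs}=\{t_{rs},t'_{rs},a_{rs},b_{rs}\}$ for $r,s\in[3]$, arranged in three \emph{rows} according to $r$, and five players $Q_k=\{c_k,c'_k,e_k\}$ for $k\in[5]$. Each row has two triangles, $t_{r1}t_{r2}t_{r3}$ and $t'_{r1}t'_{r2}t'_{r3}$. The nine $a$-vertices are joined to all ten $c$-vertices $c_k,c'_k$. The nine $b$-vertices are joined to all five $e$-vertices.

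Let $M$ be any matching. It misses a $c$-vertex, so some player $Q_k$ has utility at most $2$. It covers at most five $b$-vertices, so in some row it misses at least two of them. It also misses a vertex of each triangle. Hence at least four vertices of this row are missed, and they belong to at least two players. So the row contains a player $P$ with utility at most $2$ and another player $P'$ with utility at most $3$.

The coalition $\{P,P',Q_k\}$ can use one edge in each of the two triangles, match its two $a$-vertices to $c_k$ and $c'_k$, and match $e_k$ to the $b$-vertex of $P'$. This gives utilities $3$, $4$ and $3$, so the coalition strongly blocks $M$.
\end{example}

\paragraph{Reserved vertices.}
To \emph{reserve} a vertex $v$ of an instance, we add a new copy of Example~\ref{ex} and join its vertex $c'_5$ to $v$. This plays the role of the NO-gadget in~\cite{CKM}.

\begin{lemma}\label{lem:reserve}
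Let $v$ be a reserved vertex. Every matching in the weak core contains $vc'_5$. Furthermore, there is a matching $M_v$, made of $vc'_5$ and edges of the copy, such that no player of the copy belongs to a coalition that strongly blocks a matching containing $M_v$.
\end{lemma}
\begin{proof}
A matching without $vc'_5$ is blocked as in Example~\ref{ex}. Let $M_v$ consist of $vc'_5$, a perfect matching between the $a$-vertices and the other nine $c$-vertices, five edges covering the $e$-vertices, and the edges $t_{r1}t_{r2}$ and $t'_{r1}t'_{r2}$ for $r\in[3]$.

The players $Q_k$ are full, so they are in no strongly blocking coalition. Without them, a player $P_{rs}$ can reach utility at most $2$. This excludes $P_{r1}$ and $P_{r2}$, which have utility at least $3$. But then $P_{r3}$ cannot cover any of its vertices.
\end{proof}

\begin{theorem}\label{thm:weakhard}
\weakex-$\ell$ is $\Sig$-complete for every $\ell\ge4$.
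\end{theorem}
\begin{proof}
Given an instance of \avoid, fix a cyclic order on $W$ and write $w^+$ for the successor of $w$. We create the following players and edges.
\begin{itemize}
\item For each $w\in W$, there is a player $E_w=\{w,\mathrm{in}_w,\mathrm{out}_w\}$, and an edge joining $\mathrm{out}_w$ to $\mathrm{in}_{w^+}$.
\item For each $F\in\cF$, there is a player $C_F=\{(F,w):w\in F\}$, and $(F,w)$ is joined to $w$.
\item For each switch $\{w,\bar w\}$, there are three players $\{x_w\}$, $\{x_{\bar w}\}$ and $\{z\}$. The vertex $z$ is joined to $x_w$ and $x_{\bar w}$, and these are joined to $w$ and $\bar w$, respectively.
\end{itemize}
We reserve all vertices $w$ and $\mathrm{out}_w$, and all but one vertex of each $C_F$. Every player has size at most four.

\begin{claim}
If the weak core is nonempty, then some selection $\tau$ admits no $\tau$-partition.
\end{claim}
\begin{proof}
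Let $M$ be in the weak core. By Lemma~\ref{lem:reserve}, it matches each reserved vertex into its copy. So it misses every $\mathrm{in}_w$ and the unreserved vertex of every $C_F$. It also misses at least one of $x_w,x_{\bar w}$ for each switch. Choose $\tau$ so that $M$ misses $x_w$ for all $w\in\tau$.

Suppose that there is a $\tau$-partition. Take all players $E_w$, together with the players $C_F$ and $\{x_w\}$ that correspond to its parts. Their vertices have a perfect matching, and none of them is full in $M$. So they strongly block $M$, a contradiction.
\end{proof}

\begin{claim}
If some selection $\tau$ admits no $\tau$-partition, then the weak core is nonempty.
\end{claim}
\begin{proof}
Let $M$ consist of the matchings $M_v$ of all reserved vertices and, for each switch, the edge $zx_w$ with $w\notin\tau$. Suppose that $S$ strongly blocks $M$ with $M'$. By Lemma~\ref{lem:reserve}, and since full players cannot improve, $S$ consists of players $E_w$, players $C_F$, and players $\{x_w\}$ with $w\in\tau$. Each of them has exactly one vertex missed by $M$, so $M'$ covers $V_S$.

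Every edge among such players has an end in some $E_w$, so $S$ contains a player $E_w$. Covering $\mathrm{in}_w$ requires the preceding player, so $S$ contains all players $E_w$. Thus $M'$ matches each element of $W$ to a player $C_F$ or $\{x_w\}$ in $S$, and all vertices of these players are matched to $W$. This is a $\tau$-partition, a contradiction.
\end{proof}
The theorem now follows from Lemma~\ref{lem:avoid}.
\end{proof}

\subsection{Strong core}

A \emph{chain} on vertices $v_1,\dots,v_t$ consists of $t$ players, of which the $k$-th contains $v_k$. Any two consecutive players are connected by a \emph{link}, which is an edge between two new vertices of degree one, one in each of them. The players of a chain have size at most three. If a coalition meets a chain and all its members in the chain are full, then it contains the whole chain.

\begin{theorem}\label{thm:stronghard}
\strongex-$\ell$ is $\Sig$-complete for every $\ell\ge3$, even if the graph is bipartite.
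\end{theorem}
\begin{proof}
Take an instance of \avoid\ with an element $w^*$ as in Lemma~\ref{lem:avoid}. We create the following players and edges.
\begin{itemize}
\item The \emph{main chain} is a chain on $W$. Let $E^*$ be its player containing $w^*$.
\item For each $F\in\cF$, there are players $C_F=\{(F,w):w\in F\}$ and $D_F=\{(F,w)':w\in F\}$. The vertex $(F,w)$ is joined to $w$ and to $(F,w)'$.
\item For each element $w$ of a switch, there is a player $X_w=\{x_w,a_w,b_w\}$, and $a_w$ is joined to $w$. For each switch $\{w,\bar w\}$, there is a player $\{z\}$, and $z$ is joined to $x_w$ and $x_{\bar w}$.
\item Each vertex $v$ of $W\setminus\{w^*\}$, and each vertex $v$ of the form $a_w$ or $b_w$, gets a new neighbor $v'$ of degree one. The \emph{mirror chain} is a chain on these new vertices.
\end{itemize}
All players have size at most three. Each component of the graph is an edge, a path $x_wzx_{\bar w}$, or a tree containing a single element of $W$. In particular, the graph is bipartite.

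\begin{claim}
If the strong core is nonempty, then some selection $\tau$ admits no $\tau$-partition.
\end{claim}
\begin{proof}
Let $M$ be in the strong core. Every $D_F$ is full, as otherwise $\{C_F,D_F\}$ weakly blocks $M$. Hence $M$ misses $w^*$, whose only neighbors are the vertices $(F,w^*)$. Choose $\tau$ so that $M$ misses $x_w$ for all $w\in\tau$.

Suppose that there is a $\tau$-partition. Form a coalition from the main chain, the players $C_F$ of its parts from $\cF$, and the players $X_w$ and $\{z\}$ of its remaining parts $\{w\}$. Use the links of the main chain, the edges joining these players $C_F$ to $W$, and the edges $a_ww$ and $x_wz$ of these players $X_w$. Each $X_w$ in the coalition gets utility $2$, which is at least its utility in $M$. All other members are full, and $E^*$ improves. So $M$ is weakly blocked, a contradiction.
\end{proof}

\begin{claim}
If some selection $\tau$ admits no $\tau$-partition, then the strong core is nonempty.
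\end{claim}
\begin{proof}
Let $M$ consist of all links, all edges $vv'$ to the mirror chain, all edges $(F,w)(F,w)'$ and, for each switch, the edge $zx_w$ with $w\notin\tau$. It misses only $w^*$ and the vertices $x_w$ with $w\in\tau$.

Suppose that $S$ weakly blocks $M$ with $M'$. Members of $S$ that are full in $M$ are full in $M'$. Only $E^*$ or a player $X_w$ with $w\in\tau$ can improve, and only by becoming full. Moreover, if $M'$ matches one vertex of $C_F$ to $W$, then $D_F\notin S$, so $M'$ matches all of $C_F$ to $W$.

Assume that $S$ meets the mirror chain. Then it contains this chain, and $M'$ contains all its edges $vv'$. In particular, every $X_w$ is in $S$. Those with $w\notin\tau$ are full and use the vertices $z$, so no $X_w$ improves. If $w^*$ were matched to $(F,w^*)$, then another element $w\in F$ would be matched to $(F,w)$. But $w$ is matched to $w'$. So $E^*$ does not improve either, a contradiction.

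Hence $S$ avoids the mirror chain, and $M'$ misses every $b_w$. It follows that $X_w\in S$ is possible only for $w\in\tau$, and that no $X_w$ improves. So $E^*$ improves, and the whole main chain is in $S$ and full. Each $w\in W$ is therefore matched to some $(F,w)$, or to $a_w$ with $w\in\tau$. This gives a $\tau$-partition, a contradiction.
\end{proof}
The theorem follows from Lemma~\ref{lem:avoid}.
\end{proof}

\section{Conclusions}

The two cores have different thresholds. A weak core matching exists and can be found in cubic time up to three vertices per player, while the strong core can be handled in cubic time up to two. In both cases, one more vertex makes existence $\Sig$-complete. So, unless the polynomial hierarchy collapses, neither problem can then be translated in polynomial time into the feasibility of a single integer program.

We leave two questions open. In bipartite graphs the weak core is nonempty for players of any size~\cite{CN}; can a member of it be found in polynomial time? Also, Theorem~\ref{thm:fpt} does not take edge costs into account, and we do not know whether it extends to minimum-cost core matchings.

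\end{document}
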